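\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\mP}{\mathbb{P}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bcc}{\mathbb{B}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\psite}{p_c^{\mathrm{site}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{rem}{Remark}

\title[Uniqueness of the AB percolation threshold]{Infinite alternating paths on $\Z^d$:
uniqueness of the AB percolation threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In AB percolation each site of a graph independently receives the label $A$ with probability $p$
and the label $B$ otherwise, and one looks for infinite self-avoiding paths along which the labels
alternate. The model has no built-in monotonicity, and on some graphs it has several phase
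transitions in $[0,1/2]$. We prove that there is exactly one on $\Z^d$, for every $d\geq 4$, and on
the three-dimensional body-centred cubic lattice. On each of these graphs there is
$p_c\in(0,1/2)$ such that infinite alternating paths exist for all $p\in(p_c,1-p_c)$, while the
radius of a cluster has an exponential tail for all $p\notin[p_c,1-p_c]$. For large $d$ we also
prove that the percolation probability is non-decreasing on the whole of $[0,1/2]$. The main tool
is an inequality between the expected numbers of pivotal sites in the two classes of a bipartite
graph. For $\Z^3$ it reduces the question to a numerical estimate, which we do not prove.
\end{abstract}

\maketitle

\section{Introduction}

AB percolation was introduced by Mai and Halley \cite{MH} and, under the name of antipercolation,
by Sev\v{s}ek, Debierre and Turban \cite{SDT}. The sites of a graph are independently labelled $A$,
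with probability $p$, or $B$, with probability $1-p$, and an edge is retained when its endpoints
have different labels. Appel and Wierman \cite{AW} proved that on $\Z^2$ the retained edges form no
infinite cluster, whatever the value of $p$. On the triangular lattice an infinite cluster does
exist when $p$ is close to $1/2$, see \cite{WA}. We refer to \cite{W} for a survey and to \cite{WP}
for further planar results. An infinite AB path is also the simplest non-constant instance of the
percolation of words of Benjamini and Kesten \cite{BK}.

An edge is retained with probability $2p(1-p)$. One therefore expects that percolation becomes
easier as $p$ grows from $0$ to $1/2$, so that the percolating values of $p$ form an interval
centred at $1/2$. However, changing one label deletes every retained edge at that site and retains
every deleted one, so the usual monotone coupling is not available. In fact the expectation is
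false in general: \L uczak and Wierman \cite{LW} constructed graphs with multiple AB phase
transitions. The problem is to decide whether it is correct on the standard lattices.

For $\Z^d$, $d\geq 3$, two kinds of results are known. If $\psite$ denotes the threshold of ordinary
site percolation, then AB percolation occurs for $\psite<p<1-\psite$, see \cite{W}; in that range
Nolin, Tassion and Teixeira \cite{NTT} proved that all words are seen simultaneously. This range
is far from the transition, since $\psite$ is of order $1/d$, whereas Kesten and Su \cite{KS} proved
that the infimum of the percolating values is asymptotic to $1/(2d^2)$ as $d\to\infty$. These
results do not exclude that infinite clusters disappear again above the infimum. To our knowledge
this had not been excluded for any $d\geq 3$.

Our main result (Theorem \ref{main}) excludes it for all $d\geq 4$ and for the body-centred cubic
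lattice, and shows that the transition is sharp. In high dimensions we obtain the stronger
statement that the percolation probability is monotone on $[0,1/2]$ (Theorem \ref{high}). Among the
hypercubic lattices, the uniqueness of the threshold is left open only for $\Z^3$. What is missing
in that case is explained in Remark \ref{three}.

On a bipartite graph the model is site percolation with density $p$ on one class and $1-p$ on the
other. Raising $p$ helps through the pivotal sites of the first class and harms through those of
the second. We show that an open pivotal site of the second class is, with sizeable probability,
entered or left through a unique site of the first class, which is then pivotal as well. If the
degrees are at most $2d$, the gain exceeds the loss as long as $(1-p)^d\geq 1/(d+1)$. Comparisons
between two kinds of pivotal elements are familiar from Aizenman and Grimmett \cite{AG} and Chayes
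and Schonmann \cite{CS}. What matters here is the value of the constant: it carries the
monotonicity up to values of $p$ at which infinite paths can be constructed directly.

The paper is organized as follows. Section 2 contains the definitions and the statements. In
Section 3 we prove the inequality for pivotal sites and an estimate for oriented paths. Section 4
gives a block construction for the two lattices of degree $8$. The results of Section 2 are proved
in Section 5.

\section{Main results}

Throughout, $G=(V,E)$ is an infinite connected bipartite graph whose degrees are at most $2d$, for
an integer $d\geq 2$. Its vertices are called \emph{sites}, and distances are graph distances. Our
examples are the nearest-neighbour lattice $\Z^d$ and the \emph{body-centred cubic lattice} $\bcc$.
The sites of $\bcc$ are the points of $\Z^3$ whose three coordinates have the same parity, and
$x,y$ are adjacent when $x-y\in\{-1,+1\}^3$. Thus for $\bcc$ we take $d=4$. In these lattices the
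origin is denoted by $O$.

Let $p\in[0,1]$ and $q=1-p$. Under $\mP=\mP_p$ the sites are independently labelled $A$ with
probability $p$ and $B$ with probability $q$. The \emph{AB cluster} $C(x)$ consists of $x$ and of
all the sites joined to $x$ by a path in which consecutive sites have different labels. We set
$$
\theta^A_x(p)=\mP(x \text{ has label } A,\ |C(x)|=\infty),
$$
define $\theta^B_x(p)$ in the same way, and put $\theta_x=\theta_x^A+\theta_x^B$. When $G$ is
vertex-transitive the index $x$ is omitted. An infinite AB cluster contains both labels, so the set
of percolating values is
$$
\calP(G)=\{p:\theta_x(p)>0 \text{ for some } x\}=\{p:\theta^A_x(p)>0\text{ for some }x\}.
$$
Exchanging the labels gives $\theta_x(p)=\theta_x(1-p)$. Hence it is enough to study $p\leq 1/2$.

\begin{theorem}\label{main}
Let $G=\Z^d$ with $d\geq 4$, or $G=\bcc$. There exists $p_c\in(0,1/2)$ such that
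\begin{itemize}
\item[i.] $\theta(p)>0$ for every $p\in(p_c,1-p_c)$, and
$\liminf_{p\downarrow p_c}\theta(p)/(p-p_c)>0$;
\item[ii.] for every $p\notin[p_c,1-p_c]$ there are constants $c_1,c_2>0$ such that, for all sites
$x$ and all $n\geq 1$,
$$
\mP\big(C(x)\text{ contains a site at distance } n \text{ from } x\big)\leq c_1e^{-c_2n}.
$$
\end{itemize}
In particular $\calP(G)$ is an interval with endpoints $p_c$ and $1-p_c$.
\end{theorem}

The next result concerns the percolation probability itself.

\begin{theorem}\label{high}
There exists $d_0$ such that on $\Z^d$, for every $d\geq d_0$, the function $\theta$ is
non-decreasing on $[0,1/2]$.
\end{theorem}

Both theorems rest on a monotonicity property that requires no symmetry of the graph. Define
\begin{equation}\label{ab}
a_d=1-(d+1)^{-1/d},\qquad b_d=1-(d+1)^{-1/(2d)},
\end{equation}
so that $0<b_d<a_d<1/2$. For instance $a_3=0.37003\ldots$, $a_4=0.33125\ldots$ and
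$a_5=0.30117\ldots$.

\begin{theorem}\label{general}
Let $G$ be bipartite with degrees at most $2d$. For every site $x$, the function $\theta_x^A$ is
non-decreasing on $[0,a_d]$ and the function $\theta_x^B$ is non-decreasing on $[0,b_d]$.
\end{theorem}

We shall use the following standard description of the model. Call one class of the bipartition
\emph{thin} and the other one \emph{thick}. A thin site is \emph{open} when its label is $A$, and a
thick site is \emph{open} when its label is $B$. Sites are then open independently, with
probability $p$ in the thin class and $q$ in the thick class. If $x$ is open, $C(x)$ is exactly its
open cluster. Therefore the probability that $x$ lies in an infinite open cluster is
$\theta^A_x(p)$ if $x$ is thin, and $\theta^B_x(p)$ if $x$ is thick. We are free to choose which
class is called thin.

\begin{corollary}\label{coro}
If $G$ is bipartite with degrees at most $2d$ and $\psite(G)\leq a_d$, then $\calP(G)$ is an
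interval.
\end{corollary}

\begin{proof}
For $a_d<p\leq 1/2$ both $p$ and $q$ exceed $\psite(G)$, so $p\in\calP(G)$. By Theorem
\ref{general}, if $p\leq a_d$ belongs to $\calP(G)$, then $[p,a_d]\subset\calP(G)$. The symmetry
about $1/2$ completes the proof.
\end{proof}

On transitive graphs the conclusion can be strengthened.

\begin{prop}\label{sharp}
Let $G$ be bipartite and vertex-transitive, with degree at most $2d$. Suppose that there is
$p_1<a_d$ such that $\theta(p)>0$ for all $p\in[p_1,1/2]$. Then all the conclusions of Theorem
\ref{main} hold for $G$.
\end{prop}

\begin{rem}\label{three}
By Proposition \ref{sharp}, Theorem \ref{main} holds for $\Z^3$ provided that AB percolation occurs
there for all $p\in[0.37,1/2]$. This would follow from $\psite(\Z^3)<0.37$. Simulations give
$\psite(\Z^3)\approx 0.3116$, see \cite{DB}, but we know of no proof of the required bound.
\end{rem}

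\section{Preliminary lemmas}

In this section $0<p<1$. For real $s>0$ let
\begin{equation}\label{erre}
r(s)=\frac{spq^{s-1}}{1-q^s}=\frac pq\cdot\frac{s}{q^{-s}-1}.
\end{equation}
The function $t\mapsto t/(e^t-1)$ is decreasing and convex on $(0,\infty)$, hence so is $r$. A
family of sets is called \emph{decreasing} if it contains all the subsets of each of its members.

\begin{lemma}\label{single}
Let $S$ be a set with $s\geq1$ elements and let $\calD$ be a decreasing family of subsets of $S$.
Let $U$ contain each element of $S$ independently with probability $p$. Then
$$
\mP(U\in\calD,\ |U|=1)\geq r(s)\,\mP(U\in\calD,\ U\neq\emptyset).
$$
\end{lemma}

\begin{proof}
Let $S'=\{u\in S:\{u\}\in\calD\}$ and $s'=|S'|$. Every member of $\calD$ is contained in $S'$, so
both sides vanish if $s'=0$. Otherwise the left-hand side is
$$
s'pq^{s-1}=r(s')\,q^{s-s'}(1-q^{s'})=r(s')\,\mP(\emptyset\neq U\subset S')
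\geq r(s)\,\mP(U\in\calD,\ U\neq\emptyset).
$$
\end{proof}

Fix a site $o$. Let $\Lambda_n$ and $\Sigma_n$ be the ball and the sphere of radius $n$ centred at
$o$. Let $E_n$ be the event that a path of open sites, endpoints included, joins $o$ to $\Sigma_n$.
This is an increasing event of the open sites in $\Lambda_n$. A site is \emph{pivotal} if $E_n$
occurs when that site is made open and fails when it is made closed. Put
$$
J_{\rm thin}=\sum_{u\text{ thin}}\mP(u\text{ is pivotal}),\qquad
J_{\rm thick}=\sum_{v\text{ thick}}\mP(v\text{ is pivotal}).
$$
Russo's formula (see \cite{G}, Section 2.4) gives
\begin{equation}\label{russo}
\frac{\mathrm{d}}{\mathrm{d}p}\,\mP(E_n)=J_{\rm thin}-J_{\rm thick}.
\end{equation}

\begin{lemma}\label{pivotal}
Let $n\geq 1$ be such that the sites of $\Sigma_n$ are thin.
\begin{itemize}
\item[a.] If $o$ is thin, then $\displaystyle J_{\rm thick}\leq \frac{q^{-d}-1}{d}\,J_{\rm thin}$.
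\item[b.] If $o$ is thick, then $\displaystyle J_{\rm thick}\leq \frac{q^{-2d}-1}{d}\,J_{\rm thin}$.
\end{itemize}
\end{lemma}

\begin{proof}
All paths are taken inside $\Lambda_n$. Let $v\in\Lambda_n$ be thick and let $P_v$ be the event that
$v$ is open and pivotal. Since $v\notin\Sigma_n$, the set $N$ of neighbours of $v$ is contained in
$\Lambda_n$. It consists of at most $2d$ thin sites. Let $U$ be the set of open sites of $N$.

Condition on the states of all the sites outside $N\cup\{v\}$. Let $S$ be the set of $u\in N$ for
which there is a path from $o$ to $u$ whose sites other than $u$ are open and lie outside
$N\cup\{v\}$. Define $T$ in the same way, using paths from $u$ to $\Sigma_n$. Paths made of the
single site $u$ are allowed. The sets $S$ and $T$ are determined by the conditioning. We say that
$v$ has the \emph{entrance} $u$ if $P_v$ occurs and $U\cap S=\{u\}$, and that $v$ has the
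\emph{exit} $u$ if $P_v$ occurs and $U\cap T=\{u\}$.

Suppose first that $v\neq o$. If an open path from $o$ to $\Sigma_n$ meets $N\cup\{v\}$, then its
first site in this set belongs to $U\cap S$ and its last one belongs to $U\cap T$. Conversely, any
two open sites of $N$ are joined through $v$ when $v$ is open. Let $\calD$ be the decreasing family
of the values of $U$ for which $E_n$ fails when $v$ is closed. It follows that
\begin{equation}\label{Pv}
P_v=\{v\text{ is open},\ U\in\calD,\ U\cap S\neq\emptyset,\ U\cap T\neq\emptyset\}.
\end{equation}
It also follows that an entrance or an exit of $v$ is open and pivotal. Indeed on $P_v$ every open
path from $o$ to $\Sigma_n$ passes through $v$, and so it meets both $U\cap S$ and $U\cap T$.

An open site of $S\cap T$ would realize $E_n$ without $v$. Hence $U\cap S\cap T=\emptyset$ whenever
$U\in\calD$. In \eqref{Pv}, and in the definitions of entrance and exit, we may therefore replace
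$S$ and $T$ by the disjoint sets $S_0=S\setminus T$ and $T_0=T\setminus S$. Let $s$ and $t$ be their
cardinalities, so that $s+t\leq 2d$. If $st=0$, then $P_v$ cannot occur. Otherwise, condition also
on the state of $v$ and on $U\setminus S_0$, and apply Lemma \ref{single} to $U\cap S_0$. After
averaging over this further conditioning, we find that the conditional probability that $v$ has an
entrance is at least $r(s)$ times that of $P_v$. The same holds for exits, with $r(t)$. Since $r$ is
convex and decreasing, $r(s)+r(t)\geq 2r(d)$. Removing the conditioning, we obtain
\begin{equation}\label{twosides}
\mP(v\text{ has an entrance})+\mP(v\text{ has an exit})\geq 2r(d)\,\mP(P_v),\qquad v\neq o.
\end{equation}

Suppose now that $v=o$. Then $S=\emptyset$ and $P_o=\{o\text{ is open},\ U\cap T\neq\emptyset\}$. An
exit is again open and pivotal. Lemma \ref{single}, applied to the family of all subsets of $T$,
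gives
\begin{equation}\label{oneside}
\mP(o\text{ has an exit})\geq r(2d)\,\mP(P_o).
\end{equation}

It remains to count how many times a thin site can be used. In a configuration of $E_n$ fix a
shortest open path $\gamma$ from $o$ to $\Sigma_n$. If $P_v$ occurs, then $v$ lies on $\gamma$. By
minimality, the only neighbours of $v$ on $\gamma$ are its predecessor and its successor. So an
entrance of $v$ is its predecessor on $\gamma$, and an exit of $v$ is its successor. Consequently a
thin site is the entrance of at most one site and the exit of at most one site. Being pivotal is
independent of being open, and therefore
\begin{equation}\label{count}
\sum_{v\text{ thick}}\big[\mP(v\text{ has an entrance})+\mP(v\text{ has an exit})\big]
\leq 2pJ_{\rm thin},\qquad \sum_{v\text{ thick}}\mP(P_v)=qJ_{\rm thick}.
\end{equation}
In case a., \eqref{twosides} and \eqref{count} give $r(d)qJ_{\rm thick}\leq pJ_{\rm thin}$. In case
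b.\ we also use \eqref{oneside} and $2r(d)\geq r(2d)$, and get
$r(2d)qJ_{\rm thick}\leq 2pJ_{\rm thin}$. By \eqref{erre} these are the stated inequalities.
\end{proof}

The last lemma is an explicit form of the second moment bound for oriented percolation, for which
see Cox and Durrett \cite{CD}. Let $(Y_n)$ and $(Y'_n)$ be independent walks on $\Z^k$ started at
the origin, with steps uniformly distributed on the unit vectors $e_1,\ldots,e_k$. Set
$$
u_n=\mP(Y_n=Y'_n),\qquad R_k=\sum_{n\geq1}u_n .
$$
A path is \emph{oriented} if all its steps belong to $\{e_1,\ldots,e_k\}$.

\begin{lemma}\label{oriented}
Let $k\geq 4$.
\begin{itemize}
\item[a.] $R_k\leq 1/(k-3)$, and $R_5<0.429$.
\item[b.] Let the origin of $\Z^k$ be open, and let the other sites be open independently, each
with probability at least $p$. Then an infinite open oriented path starts at the origin with
probability at least $1-(q/p)R_k$.
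\end{itemize}
\end{lemma}

\begin{proof}
a. For $x\in\Z^k$ with non-negative coordinates of sum $n$, let $M_n(x)=n!/(x_1!\cdots x_k!)$. Then
$u_n=k^{-2n}\sum_xM_n(x)^2$. Fix $n\geq 1$ and let $X$ be a random vector with law proportional to
$M_n^2$. The identity $M_{n-1}(x-e_1)=M_n(x)x_1/n$, valid for $x_1\geq1$, yields
\begin{equation}\label{ratio}
\frac{u_{n-1}}{u_n}=\frac{k^2\,\mE X_1^2}{n^2}.
\end{equation}
Given $X_1+X_2=m\geq 1$, the probability that $X_1=j$ is proportional to $\binom mj^2$. This is a
hypergeometric law with mean $m/2$ and variance $m^2/(4(2m-1))$. The conditional mean of
$(X_1-X_2)^2$ is thus $m^2/(2m-1)$, which is at least $mn/(2n-1)$ because $m\leq n$. This lower
bound also holds for $m=0$. Since $\mE(X_1+X_2)=2n/k$, we get
$$
\mE(X_1-X_2)^2\geq\frac{2n^2}{k(2n-1)}.
$$
The coordinates of $X$ are exchangeable and $k\sum_iX_i^2=n^2+\sum_{i<j}(X_i-X_j)^2$. Hence
$$
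k^2\,\mE X_1^2\geq n^2\Big(1+\frac{k-1}{2n-1}\Big),
$$
and \eqref{ratio} gives $(2n+k-2)u_n\leq(2n-1)u_{n-1}$. Writing $h_n=(2n+k-2)u_n$, we deduce
$h_{n+1}\leq(2n+1)u_n=h_n-(k-3)u_n$. Summation over $n\geq m$ gives
\begin{equation}\label{tail}
\sum_{n\geq m}u_n\leq\frac{2m+k-2}{k-3}\,u_m .
\end{equation}
The first claim is the case $m=1$, as $u_1=1/k$. For $k=5$ one has $u_1=1/5$, $u_2=45/5^4$ and
$u_3=545/5^6$. The case $m=3$ then gives $R_5\leq u_1+u_2+\frac92u_3=0.42896$.

b. We may assume that all the probabilities equal $p$ and that $(q/p)R_k<1$. Let $Z_n$ be the number
of open oriented paths with $n$ steps from the origin, divided by $(kp)^n$. Then $\mE Z_n=1$. Two
oriented paths can meet only after the same number of steps, and $1/p=1+q/p$. Therefore
$$
\mE Z_n^2=\mE\prod_{i=1}^n\Big(1+\frac qp\,\mathbf 1_{\{Y_i=Y'_i\}}\Big)
\leq\sum_{j\geq0}\Big(\frac qpR_k\Big)^j,
$$
as one sees by expanding the product and using the Markov property of $Y-Y'$. By the
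Cauchy--Schwarz inequality $\mP(Z_n>0)\geq 1-(q/p)R_k$. Now let $n\to\infty$.
\end{proof}

\section{A tessellation of the plane by dominoes}

In this section $G$ is $\Z^4$ or $\bcc$. We construct infinite paths for values of $p$ that go just
below $a_4$. As in Campanino and Russo \cite{CR}, we compare an exploration of the cluster with site
percolation on the triangular lattice, whose threshold is $1/2$ (see \cite{K}).

Define $\psi:V\to\Z^2$ by
$$
\psi(x)=(x_1+x_2,\ x_3+x_4)\ \text{ on }\Z^4,\qquad
\psi(x)=\Big(\frac{x_1+x_2}2,\ \frac{x_1-x_2}2\Big)\ \text{ on }\bcc .
$$
The sets $\psi^{-1}(z)$ are called \emph{fibres}. Two fibres are adjacent when the corresponding
points of $\Z^2$ are. In both lattices the following properties hold.
\begin{itemize}
\item[i.] Each fibre lies in one class of the bipartition, and adjacent fibres lie in different
classes.
\item[ii.] Each site has exactly two neighbours in each of the four fibres adjacent to its own.
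\item[iii.] Two distinct sites of a fibre have, together, at least three neighbours in each adjacent
fibre.
\end{itemize}
The first two are read off from the definition of $\psi$. For the third, note that the two pairs of
neighbours are translates of each other by a non-zero vector, so they cannot coincide.

Tile $\Z^2$ by the dominoes $D_z=\{z,z+(1,0)\}$, with $z_1+z_2$ even. The domino $D_z$ is adjacent to
the six dominoes with indices
$$
z\pm(1,1),\qquad z\pm(1,-1),\qquad z\pm(2,0).
$$
So the adjacency graph of the dominoes is the triangular lattice. The sets $\psi^{-1}(D_z)$, each
made of two adjacent fibres, are called \emph{blocks}. They form a partition of $V$.

\begin{lemma}\label{blocks}
On $\Z^4$ and on $\bcc$ one has $\theta(p)>0$ for every $p\in[0.3312,1/2]$.
\end{lemma}

\begin{proof}
We examine blocks one at a time and declare each of them good or bad. In each of the two fibres of a
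good block we mark a site that belongs to the open cluster of $O$. To start, condition on the event
that $O$ and a fixed neighbour of $O$ in the other fibre of its block are open. This event has
probability $pq>0$. Mark these two sites and declare their block good.

At each step take the first block, in a fixed enumeration, that has not been examined and is
adjacent to a good block. If there is none, stop. One fibre $F$ of the new block is adjacent to a
fibre containing a marked site $x$. Let $F'$ be the other fibre of the new block. Reveal the states
of the two neighbours of $x$ in $F$. For those that are open, reveal the states of their neighbours
in $F'$. If we find an open path $x,y,y'$ with $y\in F$ and $y'\in F'$, we mark $y$ and $y'$ and
declare the block good. Otherwise we declare it bad.

No site of the new block was revealed at an earlier step. By i., the sites of $F$ are open with a
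common probability $t\in\{p,q\}$, and the sites of $F'$ are closed with the same probability $t$. By
ii.\ and iii., given the past, the block is good with probability at least
$$
f(t)=2t(1-t)(1-t^2)+t^2(1-t^3)=2t-t^2-2t^3+2t^4-t^5 .
$$
For $t\geq0$ we have $f''(t)=-2-4t(3-6t+5t^2)<0$, so $f$ is concave. Moreover
$$
f(0.3312)=0.50012\ldots,\qquad f(0.7)=0.53613 .
$$
Both $p$ and $q$ lie in $[0.3312,0.7]$. Hence every examined block is good with conditional
probability at least $0.5001$.

The exploration can therefore be coupled with independent site percolation of density $0.5001$ on
the triangular lattice, with the origin open, in such a way that all the blocks in the cluster of
the origin are good. This cluster is infinite with positive probability. In that case infinitely many
sites are marked, and $C(O)$ is infinite.
\end{proof}

\section{Proof of the main results}

We first prove the two general statements. Theorem \ref{main} then follows by checking the
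hypothesis of Proposition \ref{sharp}. Theorem \ref{high} needs a separate argument on the interval
$[b_d,1/2]$.

\begin{proof}[Proof of Theorem \ref{general}]
Take $o=x$. If $x$ is thin, $\theta^A_x$ is the limit of the polynomials $\mP(E_n)$ along even $n$.
By \eqref{ab}, the inequality $q^{-d}-1\leq d$ is equivalent to $p\leq a_d$. So \eqref{russo} and
Lemma \ref{pivotal}a.\ show that these polynomials are non-decreasing on $[0,a_d]$.

If $x$ is thick, $\theta_x^B$ is the limit of $\mP(E_n)$ along odd $n$. The inequality
$q^{-2d}-1\leq d$ is equivalent to $p\leq b_d$, and we conclude by Lemma \ref{pivotal}b.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
We combine Lemma \ref{pivotal} with the argument of Duminil-Copin and Tassion \cite{DT}. Let $o$ be
thin and write $\pi_n(p)=\mP(E_n)$. By transitivity $\pi_n$ is the same for all thin sites, and it
decreases to $\theta^A$ as $n\to\infty$. Put
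$$
p_c=\inf\calP(G)\leq p_1,\qquad p_2=\frac{p_1+a_d}{2},\qquad
\kappa=1-\frac{(1-p_2)^{-d}-1}{d}>0 .
$$
By Theorem \ref{general}, the hypothesis and the symmetry about $1/2$, we have $\theta>0$ on
$(p_c,1-p_c)$. For even $n\geq2$ and $0<p\leq p_2$, Lemma \ref{pivotal}a.\ and \eqref{russo} give
\begin{equation}\label{slack}
\pi_n'(p)\geq\kappa J_{\rm thin}\geq\frac\kappa2\,(J_{\rm thin}+J_{\rm thick}).
\end{equation}

For a finite set $W\subset V$ and a site $u\notin W$, let $H(W,u)$ be the event that there is a path
from $o$ to $u$ whose sites other than $u$ are open and belong to $W$. Set
$$
\varphi_p(W)=\sum_{u\notin W}\mP(H(W,u)),\qquad \Phi(p)=\inf_W\varphi_p(W).
$$
The path made of $o$ alone is allowed, so $\varphi_p(W)=1$ when $o\notin W$. We claim that, for
$0<p\leq p_2$,
\begin{align}
\Phi(p)<\frac1{4d}\quad&\Longrightarrow\quad \pi_n(p)\text{ decays exponentially in }n,
\label{small}\\
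\Phi(p)\geq\frac1{4d}\quad&\Longrightarrow\quad \pi_n'(p)\geq\frac{\kappa}{16d}
\ \text{ for all even }n\geq 2.\label{large}
\end{align}

To prove \eqref{small}, take $W$ with $\varphi_p(W)<1/(4d)$, and $L\geq 2$ with
$W\subset\Lambda_{L-2}$. Let $n\geq L$. An open self-avoiding path from $o$ to $\Sigma_n$ has a first
site $u$ outside $W$, and $u\in\Lambda_{L-1}$. The sites before $u$ realize $H(W,u)$. The remaining
ones join $u$ to a site at distance at least $n-L+1$ from $u$. The latter event has probability at
most $2d\,\pi_{n-L}$: this is clear if $u$ is thin, and follows from a union bound over the
neighbours of $u$ if $u$ is thick. The BK inequality (see \cite{G}, Section 2.3) gives
$$
\pi_n\leq 2d\,\varphi_p(W)\,\pi_{n-L}\leq\tfrac12\,\pi_{n-L},
$$
which proves \eqref{small}.

To prove \eqref{large}, let $K$ be the set of sites joined to $\Sigma_n$ by an open path in
$\Lambda_n$. Let $W$ be obtained from $\Lambda_n$ by removing $K$, the neighbours of $K$, and
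$\Sigma_n$. Given $K$, the sites of $W$ have their original product law. Suppose that $o\notin K$, so
that $E_n$ fails, and that $H(W,u)$ occurs for some $u\notin W$. Then $u$ is either $o$ or a neighbour
of $W$, and in both cases $u\in\Lambda_n\setminus K$. Since $u\notin W$, it belongs to $\Sigma_n$ or
is adjacent to $K$. Opening $u$ thus produces $E_n$, so $u$ is pivotal. Taking expectations,
$$
J_{\rm thin}+J_{\rm thick}\geq\Phi(p)\,\mP(o\notin K)\geq\Phi(p)\,q\geq\tfrac12\Phi(p).
$$
Together with \eqref{slack} this proves \eqref{large}.

Since $\varphi_p(\{o\})\leq 2dp$, \eqref{small} shows that $p_c>0$. For $p\in(p_c,p_2]$ we have
$\theta^A(p)>0$, so $\Phi(p)\geq1/(4d)$ by \eqref{small}. Integrating \eqref{large} and letting
$n\to\infty$, we obtain $\theta(p)\geq\kappa(p-p_c)/(16d)$ on this interval. This completes item i.

Now let $0<p<p''<p_c$. If $\Phi\geq1/(4d)$ on the whole of $[p,p'']$, the same integration gives
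$\theta(p'')>0$, contrary to the definition of $p_c$. By \eqref{small} there is therefore
$p'\in[p,p'']$ such that $\pi_n(p')$ decays exponentially. By \eqref{slack},
$\pi_n(p)\leq\pi_n(p')$ for even $n$. As $\pi_n$ is non-increasing in $n$, the whole sequence
$\pi_n(p)$ decays exponentially. Considering the two possible labels of $x$, the probability in item
ii.\ is at most $\pi_n(p)+2d\,\pi_{n-1}(p)$. The case $p=0$ is trivial, and the values $p>1-p_c$ are
covered by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We check the hypothesis of Proposition \ref{sharp}. For $\Z^4$ and $\bcc$ it holds with
$p_1=0.3312$, by Lemma \ref{blocks}. Indeed $0.6688^4=0.20007\ldots>1/5$, that is, $0.3312<a_4$.

Let $G=\Z^d$ with $d\geq5$. For $p\leq1/2$ every site is open with probability at least $p$. By Lemma
\ref{oriented}b., $\theta(p)>0$ whenever $p\leq 1/2$ and $p/q>R_d$. The ratio $p/q$ is continuous and
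increasing in $p$, and it equals $(d+1)^{1/d}-1$ at $p=a_d$. So a suitable $p_1<a_d$ exists as soon as
$$
(1+R_d)^d<d+1 .
$$
We use Lemma \ref{oriented}a. For $d=5$ we have $1.429^5=5.95\ldots<6$. For $d\geq6$,
$$
\Big(1+\frac1{d-3}\Big)^d\leq e\Big(1+\frac1{d-3}\Big)^3\leq\frac{64}{27}\,e<7\leq d+1 .
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{high}]
By Theorem \ref{general}, $\theta$ is non-decreasing on $[0,b_d]$. Let $p\in[b_d,1/2]$ and write
$C=C(O)$. We show that in this range the variation of $1-\theta$ is governed by the event
$C=\{O\}$. All the estimates below are uniform in $p$.

Put $k=\lfloor d/2\rfloor-1$. Since $p/q\geq(d+1)^{1/(2d)}-1\geq\log(d+1)/(2d)$, for large $d$ we have
\begin{equation}\label{larged}
p\geq\frac1d,\qquad \frac qp\cdot\frac1{k-3}\leq\frac13 .
\end{equation}
An \emph{orthant with corner} $x$ is the set obtained by adding to $x$ all the non-negative integer
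combinations of $k$ given distinct vectors among $e_1,\ldots,e_d$. By Lemma \ref{oriented} and
\eqref{larged}, given that the corner is open, it is the starting point of an infinite open path
inside the orthant with probability at least $2/3$.

\medskip
\emph{Step 1.} We prove that
\begin{equation}\label{nontrivial}
\mP(2\leq|C|<\infty)\leq 2d\,(8q/9)^{2d-2}.
\end{equation}
If $|C|\geq2$, one of the $2d$ neighbours of $O$ has a label different from that of $O$. By symmetry
it is enough to consider the neighbour $e_1$. Condition on $O$ and $e_1$ having two given different
labels, and name the classes so that both sites are open.

Arrange the indices $2,\ldots,d$ in a cycle. For $j\in\{0,1\}$, $i\in\{2,\ldots,d\}$ and
$\sigma\in\{-1,+1\}$, consider the orthant with corner $je_1+\sigma e_i$ whose directions are the $k$
indices that follow $i$ in the cycle. These $4d-4$ orthants contain neither $O$ nor $e_1$, and they
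are pairwise disjoint. Indeed the first coordinate of a point determines $j$ and, for a given $i$, the
$i$-th coordinate determines $\sigma$. If two orthants with $i\neq i'$ had a common point, each of
$i,i'$ would be among the $k$ indices that follow the other. This is impossible because $2k<d-1$.

Half of the corners are thin and half are thick, and each corner is adjacent to $O$ or to $e_1$. If
$C$ is finite, no corner starts an infinite open path in its orthant. By independence this has
conditional probability at most
$$
\Big(1-\frac{2p}3\Big)^{2d-2}\Big(1-\frac{2q}3\Big)^{2d-2}.
$$
Since $1-2p/3=q+p/3\leq4q/3$ and $1-2q/3\leq2/3$, the bound \eqref{nontrivial} follows.

\medskip
\emph{Step 2.} We prove that, for all $n\geq1$,
\begin{equation}\label{bigcluster}
\mP(n\leq|C|<\infty)\leq2\Big(1-\frac{2p}3\Big)^{\sqrt n}\leq 2e^{-\sqrt n/(2d)}.
\end{equation}
Condition on the label of $O$ and name the classes so that $O$ is open. Write
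$\Z^d=\Z^{\lfloor d/2\rfloor}\times\Z^{\lceil d/2\rceil}$. Fixing the first or the second component
gives two partitions of $\Z^d$ into \emph{slices}. A site is determined by the two slices that contain
it. So a set with at least $n$ sites meets at least $\sqrt n$ slices of one of the two partitions.

Fix one partition and reveal its slices one at a time, starting with the slice of $x_1=O$. After $j$
steps consider the open cluster of $O$ within the revealed slices. If it is infinite, or if it has no
neighbour outside these slices, stop. Otherwise choose such a neighbour $x_{j+1}$ by a fixed rule and
reveal its slice. The slice of $x_j$ contains an orthant with corner $x_j$. Hence at each step, given
the past, the site $x_j$ is open and has an infinite open cluster in its slice with probability at
least $2p/3$. If this ever happens, $C$ is infinite. If $C$ is finite, the procedure stops only after
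all the slices that meet $C$ have been revealed. This proves the first inequality in
\eqref{bigcluster}. The second follows from \eqref{larged}.

\medskip
\emph{Step 3.} For a finite connected set $K\ni O$, let $m(K)$ be the number of sites that belong to
$K$ or are adjacent to it. Then $m(K)\leq(2d+1)|K|$. By \eqref{nontrivial} and \eqref{bigcluster},
$$
\mE\big[m(C)\mathbf 1_{\{2\leq|C|<\infty\}}\big]
\leq(2d+1)\Big[2d^7(8q/9)^{2d-2}+\sum_{n>d^6}2n\,e^{-\sqrt n/(2d)}\Big].
$$
The last sum is at most $e^{-d^2/4}\sum_{n\geq1}2n\,e^{-\sqrt n/(4d)}$, hence at most a constant times
$d^4e^{-d^2/4}$. Since $q\geq1/2$, we conclude that for all large $d$
\begin{equation}\label{moment}
\mE\big[m(C)\mathbf 1_{\{2\leq|C|<\infty\}}\big]\leq q^{2d}.
\end{equation}

\medskip
\emph{Step 4.} Let $w_K(p)=\mP(C=K)$. The event $C=K$ means that the labels alternate on $K$ and that
each site outside $K$ and adjacent to it has the label of its neighbours in $K$. These neighbours lie
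in one class, so they share their label. Exactly two labellings of the $m(K)$ sites involved have
these properties, and they differ by the exchange of $A$ and $B$. Thus, for some integers $a,b$ with
$a+b=m(K)$,
$$
w_K(p)=p^aq^b+p^bq^a=(pq)^{m(K)/2}\Big[(q/p)^{(a-b)/2}+(q/p)^{(b-a)/2}\Big].
$$
The factor in square brackets is non-increasing in $p\in(0,1/2]$. Therefore
\begin{equation}\label{wK}
w_K'(p)\leq\frac{q-p}{2pq}\,m(K)\,w_K(p).
\end{equation}
For $K=\{O\}$ we have instead $w_K=p^{2d+1}+q^{2d+1}$, and
\begin{equation}\label{wO}
w_{\{O\}}'(p)=-(2d+1)(q^{2d}-p^{2d})\leq-(2d+1)(q-p)q^{2d-1}.
\end{equation}
Let $\mathcal K$ be any finite family of sets $K$ as above that includes $\{O\}$. By \eqref{moment},
\eqref{wK} and \eqref{wO},
$$
\sum_{K\in\mathcal K}w_K'(p)\leq(q-p)\,q^{2d-1}\Big(\frac1{2p}-2d-1\Big)\leq0,
$$
where we used $p\geq1/d$. So $\sum_{K\in\mathcal K}w_K$ is non-increasing on $[b_d,1/2]$. As
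$\mathcal K$ increases to the family of all finite connected sets containing $O$, these sums converge
to $1-\theta$. Hence $\theta$ is non-decreasing on $[b_d,1/2]$, and therefore on $[0,1/2]$.
\end{proof}

\end{document}
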